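\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\title{Removing a typical element from an additive basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grekos's function $S(h)$ is the least $s$ such that every asymptotic basis of order at most $h$ remains a basis of order at most $s$ after the removal of any one element, with finitely many exceptions. Cassaigne and Plagne proved in 2004 that $h+1 \leq S(h) \leq 2h$. We show that $S(h) \geq 2h-2$, which determines the asymptotics of $S(h)$. We also establish the same bound in every abelian group of infinite exponent.
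\end{abstract}

\maketitle

\section{Introduction}

Let $\N_0$ denote the set of nonnegative integers, and write $hA$ for the set of sums of $h$ (not necessarily distinct) elements of $A$. The \emph{order} $\ord(A)$ of a set $A \subseteq \N_0$ is the least $h$ such that $hA$ contains all but finitely many elements of $\N_0$. If there is no such $h$, then $\ord(A):=\infty$. A set of finite order is an \emph{(asymptotic) basis}.

Erd\H{o}s and Graham~\cite{EG} asked how much the order of a basis can increase when one element is removed. They showed that if $\ord(A) \leq h$ and $A \setminus \{a\}$ is still a basis, then $\ord(A \setminus \{a\})=O(h^2)$, and that quadratic growth really occurs. Grekos~\cite{grekos} proposed studying the effect of removing a \emph{typical} element. To this end, let $S(h)$ be the least $s$ such that every $A \subseteq \N_0$ with $\ord(A) \leq h$ satisfies
$$\ord(A \setminus \{a\}) \leq s \quad \text{for all but finitely many $a \in A$}.$$
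Grekos conjectured that $S(h)$ grows more slowly than the worst case. Cassaigne and Plagne~\cite{CP} confirmed this by proving that
\begin{equation}\label{eq:CP}
h+1 \leq S(h) \leq 2h \quad \text{for all $h \geq 2$},
\end{equation}
and they also showed that $S(2)=3$.\footnote{In~\cite{CP} the bases have order exactly $h$. The two conventions agree because, as is shown there, the resulting function is increasing.} The lower bound comes from the existence of minimal bases.

The problem of closing the factor-$2$ gap in \eqref{eq:CP} has remained open; see~\cite{LLP,BGL} for later work on the function $S$. As far as we know, it has not even been decided whether $S(h)=h+1$ for every $h \geq 2$. Our main result shows that it is the upper bound that is asymptotically correct.

\begin{theorem}\label{thm:main}
Let $h \geq 3$. Then there is a set $A \subseteq \N_0$ with $\ord(A) \leq h$ such that
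$$\ord(A \setminus \{a\}) \geq 2h-2$$
for infinitely many $a \in A$. In particular, $2h-2 \leq S(h) \leq 2h$, and $S(h)/h \to 2$ as $h \to \infty$.
\end{theorem}

This improves on \eqref{eq:CP} for every $h \geq 4$. The set $A$ that we construct contains $0$, so the theorem also holds if one defines the order using sums of \emph{at most} $h$ elements.

The definitions above make sense with $\N_0$ replaced by any infinite abelian group $G$. Lambert, L\^e, and Plagne~\cite{LLP} proved that the resulting function $S_G(h)$ again satisfies $h+1 \leq S_G(h) \leq 2h$. We can improve this lower bound whenever $G$ has \emph{infinite exponent}, meaning that no positive integer annihilates all of $G$.

\begin{theorem}\label{thm:groups}
Let $h \geq 3$, and let $G$ be an abelian group of infinite exponent. Then
$$2h-2 \leq S_G(h) \leq 2h.$$
If $G$ is countable, then there is even a set $A \subseteq G$ with $hA=G$ such that $\ord(A \setminus \{a\}) \geq 2h-2$ for every $a \in A$.
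\end{theorem}

We do not determine which of the three values $2h-2$, $2h-1$, $2h$ is equal to $S(h)$, and we leave this as an open problem.

\subsection{Proof strategy and paper outline}
Our starting point is Kravitz's method~\cite{kravitz} for prescribing the relative sizes of iterated sumsets. He uses building blocks whose iterated sumsets become ``full'' at a prescribed order and not earlier. He then combines these blocks in a Cartesian product, embedded in $\Z$ at separated scales, so that each block controls one feature of the final set.

We apply this idea to control \emph{which} summands can appear in a representation of a given integer. Set $r:=h-1$. Given an element $a$, we want a large integer $n$ that is not a sum of $2r-1$ elements of $A \setminus \{a\}$. We cover the integers on the scale of $n$ by many ``bundles'', each consisting of $r$ or $r+1$ pieces. Each piece is a product of three blocks, placed in the high, middle, and low digits of the base-$q$ expansion. In a representation of $n$ with $2r-1$ summands:
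\begin{itemize}
\item the high digits force at least $r$ of the summands to come from the pieces;
\item the middle digits then force every piece of some one bundle to be used;
\item the low digits then force $a$ to be one of the summands.
\end{itemize}
The middle block is a partite version of the Hamming balls in~\cite{kravitz}. The low block comes from a construction of Haight~\cite{haight} and Ruzsa~\cite{ruzsa}.

We prove \Cref{thm:main} in \Cref{sec:main}. In \Cref{sec:groups} we prove \Cref{thm:groups} by a softer argument that is unavailable in $\N_0$, and we compare the two constructions.

\section{Proof of the main theorem}\label{sec:main}

For the rest of the paper, fix $h \geq 3$ and set $r:=h-1 \geq 2$. Intervals such as $[u,v]$ and $[u,v)$ consist of integers. We write $\lambda \cdot X:=\{\lambda x: x \in X\}$ for the dilation of $X$ by $\lambda$, and we use the convention $0X=\{0\}$. An empty sum of sets is also $\{0\}$.

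\subsection{A sparse background basis}

Our first building block fills out all residue classes at order $r$ but is sparse at lower orders, even if we allow differences. We postpone the proof to \Cref{sec:haight}.

\begin{lemma}\label{lem:low}
There are an integer $q \geq 2$ and a set $R \subseteq [0,q)$ containing $0$ such that $rR$ meets every residue class modulo $q$ and
$$d:=|(r-1)R-(r-1)R|<q.$$
\end{lemma}

Fix such $q,R,d$. For $j \geq 0$, define
$$\Lambda_j:=R+q \cdot R+\cdots+q^{j-1} \cdot R \subseteq [0,q^j), \qquad C_j:=\Lambda_j+q^j \cdot [1,4q], \qquad C:=\bigcup_{j \geq 0} C_j.$$
Since $r\Lambda_{j+1}=rR+q \cdot (r\Lambda_j)$, induction shows that $r\Lambda_j$ meets every residue class modulo $q^j$. We record two properties of the sets $C_j$:
\begin{equation}\label{eq:C}
C_j \subseteq [q^j,5q^{j+1}) \qquad \text{and} \qquad rC_j \supseteq [2rq^j,4rq^{j+1}].
\end{equation}
The first is clear. For the second, let $x \in [2rq^j,4rq^{j+1}]$, and take $\lambda \in r\Lambda_j \subseteq [0,rq^j)$ congruent to $x$ modulo $q^j$. Then $(x-\lambda)/q^j$ lies in $[r,4rq]=r[1,4q]$.

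Thus $C$ is a basis of order at most $r$. Our final set $A$ will be obtained by deleting some of the sets $C_j$ and inserting other finite sets in their place. Call $K \subseteq \N_0$ an \emph{extension} if $K=F \cup C$ for some finite set $F$ containing $0$. For an extension $K$, let $\delta_K(\ell)$ denote the proportion of the residue classes modulo $q^\ell$ that meet $(r-1)K-(r-1)K$.

\begin{lemma}\label{lem:sparse}
For every extension $K$, we have $\delta_K(\ell) \to 0$ as $\ell \to \infty$.
\end{lemma}

\begin{proof}
Write $K=F \cup C$, and set $T_\ell:=F \cup \bigcup_{j<\ell} q^j \cdot [1,4q]$. If $j<\ell$, then $\Lambda_j \subseteq \Lambda_\ell$. If $j \geq \ell$, then every element of $C_j$ is congruent modulo $q^\ell$ to an element of $\Lambda_\ell$. Since $0$ lies in both $\Lambda_\ell$ and $T_\ell$, every element of $K$ is congruent modulo $q^\ell$ to an element of $\Lambda_\ell+T_\ell$. We also have $|(r-1)\Lambda_\ell-(r-1)\Lambda_\ell| \leq d^\ell$. Hence
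$$\delta_K(\ell) \leq (|F|+4q\ell)^{2r-2}(d/q)^\ell,$$
which tends to $0$ because $d<q$.
\end{proof}

We now describe the elements whose removal will be costly. Let $K$ be an extension, and let $a \in K \setminus (C \cup \{0\})$. Say that $a$ is \emph{$\ell$-isolated} in $K$ if
\begin{equation}\label{eq:isolated}
a+s \not\equiv t \pmod{q^\ell} \quad \text{for all $s \in (r-2)(K \setminus \{a\})$ and $t \in (r-1)(K \setminus \{a\})$}.
\end{equation}
Say that $a$ is \emph{isolated} in $K$ if it is $\ell$-isolated for some $\ell$, and hence for all sufficiently large $\ell$. Since $0 \in K \setminus \{a\}$, an $\ell$-isolated element is not congruent modulo $q^\ell$ to any other element of $K$. The sparsity from \Cref{lem:sparse} lets us keep adding isolated elements.

\begin{lemma}\label{lem:new-isolated}
Let $K$ be an extension, and let $\Sigma$ be a set of isolated elements of $K$. Then there are arbitrarily large $b \in \N_0 \setminus K$ such that every element of $\Sigma \cup \{b\}$ is isolated in $K \cup \{b\}$.
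\end{lemma}

\begin{proof}
The set $\Sigma$ is finite, so we can choose $\ell$ such that every element of $\Sigma$ is $\ell$-isolated in $K$ and $\delta_K(\ell)<1/r^2$. Let $D=-D$ be the image of $(r-1)K-(r-1)K$ in $\Z/q^\ell\Z$. Multiplication by a positive integer $c$ is at most $c$-to-one on $\Z/q^\ell\Z$, and $\sum_{c=1}^{r-1} c|D|<q^\ell$. Hence there are arbitrarily large $b$ such that
\begin{equation}\label{eq:generic-b}
cb \bmod q^\ell \ \notin D \quad \text{whenever $1 \leq |c| \leq r-1$}.
\end{equation}
The case $c=1$ shows that $b \notin K$ and that $b$ is $\ell$-isolated in $K \cup \{b\}$.

Suppose that some $a \in \Sigma$ satisfies $a+s \equiv t \pmod{q^\ell}$, where $s$ and $t$ are sums of $r-2$ and $r-1$ elements (respectively) of $(K \cup \{b\}) \setminus \{a\}$. Replacing each summand $b$ by $0$ turns $s,t$ into sums $s',t'$ of elements of $K \setminus \{a\}$, and $a+s'-t' \equiv cb \pmod{q^\ell}$ for some $|c| \leq r-1$. If $c=0$, this contradicts \eqref{eq:isolated}. If $c \neq 0$, it contradicts \eqref{eq:generic-b}.
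\end{proof}

\subsection{Reduction to a single stage}

Our second building block, which will occupy the high digits, is the classical digit basis of Raikov and St\"ohr. It fills out a long interval at order $r$ but leaves large gaps at order $r-1$.

\begin{lemma}\label{lem:high}
There are integers $L \geq 1$ and $N \in [1,q^L)$ and a finite set $P \subseteq \N_0$ containing $0$ such that
$$rP \supseteq [0,2rq^L] \qquad \text{and} \qquad N \notin (r-1)P+[0,10r].$$
\end{lemma}

\begin{proof}
Set $B:=\lfloor (2rq^L)^{1/r} \rfloor+1$ and $P:=\bigcup_{i=0}^{r-1} B^i \cdot [0,B)$. Then $rP \supseteq [0,B^r) \supseteq [0,2rq^L]$. The set $(r-1)P+[0,10r]$ has size at most $(10r+1)(rB)^{r-1}=O_r(q^{L(r-1)/r})$, so it cannot contain $[1,q^L)$ once $L$ is sufficiently large.
\end{proof}

Fix such $L,N,P$. The following proposition says that we can replace $L$ consecutive sets $C_j$ by a finite set $E$ that makes a given isolated element indispensable for some integer $n$.

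\begin{proposition}\label{prop:stage}
Let $K=F \cup C$ be an extension, let $\Sigma$ be a set of isolated elements of $K$, and let $a \in \Sigma$. Then there are arbitrarily large $M$ for which we can find a finite set $E \subseteq [q^M,\infty)$ and an integer $n \in [q^M,q^{M+L})$ such that:
\begin{enumerate}[(i)]
\item every element of $\Sigma$ is isolated in $K \cup E$;
\item $(r+1)(E \cup \{a\}) \supseteq [4rq^M,2rq^{M+L}]$;
\item $n$ is not a sum of $2r-1$ elements of $(F \cup C_0 \cup \cdots \cup C_{M-1} \cup E) \setminus \{a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \Cref{thm:main}, assuming \Cref{lem:low} and \Cref{prop:stage}]
Fix a sequence of positive integers $i_1,i_2,\ldots$ with $i_k \leq k$ in which every positive integer appears infinitely often. We inductively construct finite sets $\{0\}=F_0 \subseteq F_1 \subseteq \cdots$ and distinct integers $b_1,b_2,\ldots$ such that $b_1,\ldots,b_k$ are isolated in $F_k \cup C$.

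At stage $k \geq 1$, first use \Cref{lem:new-isolated} to choose $b_k$, larger than the integers $n_1,\ldots,n_{k-1}$ from the earlier stages. Then apply \Cref{prop:stage} with
$$F:=F_{k-1} \cup \{b_k\}, \qquad \Sigma:=\{b_1,\ldots,b_k\}, \qquad a:=b_{i_k}$$
to obtain $M_k,E_k,n_k$. Do so with $M_1 \geq 1$, and with $M_k>M_{k-1}+L$ for $k \geq 2$. Set $F_k:=F_{k-1} \cup \{b_k\} \cup E_k$. By (i), the induction can continue. Finally, define
$$\mathcal{J}:=\N_0 \setminus \bigcup_{k \geq 1} [M_k,M_k+L) \qquad \text{and} \qquad A:=\bigcup_{k \geq 0} F_k \cup \bigcup_{j \in \mathcal{J}} C_j.$$

Since $0 \in A$, \eqref{eq:C} shows that $hA$ contains $[2rq^j,4rq^{j+1}]$ for every $j \in \mathcal{J}$. We have $M_k-1 \in \mathcal{J}$ and $M_k+L \in \mathcal{J}$ for every $k$, and the gap between the corresponding two intervals is covered by (ii). Hence $hA \supseteq [2r,\infty)$, and $\ord(A) \leq h$.

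Fix $k$. The sets $C_j$ with $j \geq M_k+L$ contain only elements larger than $n_k$, and the same goes for the sets $\{b_{k'}\} \cup E_{k'}$ with $k'>k$. So every element of $A \cap [0,n_k]$ lies in $F_k \cup C_0 \cup \cdots \cup C_{M_k-1}$, and (iii) gives
$$n_k \notin (2r-1)(A \setminus \{b_{i_k}\}).$$
Since $n_k \to \infty$ and each index $i$ occurs infinitely often, the set $(2r-1)(A \setminus \{b_i\})$ misses infinitely many positive integers for every $i$. The same holds for all lower-order sumsets because $0 \in A \setminus \{b_i\}$. We conclude that $\ord(A \setminus \{b_i\}) \geq 2r=2h-2$ for every $i$. The upper bound on $S(h)$ is \eqref{eq:CP}.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of \Cref{prop:stage}]
Choose $\ell$ such that every element of $\Sigma$ is $\ell$-isolated in $K$, and write $K':=K \setminus \{a\}$.

We begin with the low digits. There will be one bundle for each $y \in \Z/q^\ell\Z$. Call $y$ \emph{critical} if $y \equiv -s \pmod{q^\ell}$ for some $s \in (r-2)K'$. Set $m(y):=r$ if $y$ is critical and $m(y):=r+1$ otherwise. Since $0 \in \Lambda_\ell$ and $r\Lambda_\ell$ meets every residue class modulo $q^\ell$, we can choose \emph{labels} $\lambda(y,1),\ldots,\lambda(y,m(y)) \in \Lambda_\ell$ such that, modulo $q^\ell$,
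\begin{equation}\label{eq:labels}
\sum_{i=1}^{m(y)} \lambda(y,i) \equiv
\begin{cases}
y-a & \text{if $y$ is critical},\\
y & \text{otherwise}.
\end{cases}
\end{equation}

We now turn to the middle digits. Let $\varphi_1,\ldots,\varphi_J$ be all of the functions $\varphi$ on $\Z/q^\ell\Z$ that satisfy $\varphi(y) \in [1,m(y)]$ for every $y$. Each of these functions will get its own range of digits. By \Cref{lem:sparse}, we can choose a quickly increasing sequence $\ell=\ell_0<\ell_1<\cdots<\ell_J$ such that
\begin{equation}\label{eq:scales}
2rq^{\ell_{j-1}}\delta_K(\ell_j)<\frac{1}{Jq^\ell} \quad \text{for each $1 \leq j \leq J$}.
\end{equation}
Set $M:=\ell_J$ and $Q:=q^M$. We may take $M$ arbitrarily large, and in particular we may assume that $F \subseteq [0,Q)$. Let $I_j$ be the set of multiples of $q^{\ell_{j-1}}$ in $[0,q^{\ell_j})$, so that $I_1+\cdots+I_J$ is the set of multiples of $q^\ell$ in $[0,Q)$.

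For $y \in \Z/q^\ell\Z$ and $1 \leq i \leq m(y)$, define
$$W(y,i):=\lambda(y,i)+\sum_{j:\, \varphi_j(y)=i} I_j \subseteq [0,Q) \qquad \text{and} \qquad E(y,i):=W(y,i)+Q \cdot (1+P).$$
The sets $E(y,i)$ are the \emph{pieces} of the bundle $y$. Let $E \subseteq [Q,\infty)$ be the union of all of the pieces.

It remains to define $n$. Say that an integer is \emph{$j$-bad} if it is congruent modulo $q^{\ell_j}$ to an element of
$$(r-1)K+[0,2rq^{\ell_{j-1}}).$$
Since $0 \in K$, \eqref{eq:scales} shows that fewer than $Q/(Jq^\ell)$ elements of $[0,Q)$ are $j$-bad. So there is a multiple $\nu \in [0,Q)$ of $q^\ell$ that is not $j$-bad for any $j$. Set
$$n:=\nu+NQ \in [q^M,q^{M+L}).$$
Then $n \equiv 0 \pmod{q^\ell}$, and $n$ is not $j$-bad for any $j$. We now check the three required properties.

\smallskip
\noindent\emph{Property (i).} Every element of $E(y,i)$ is congruent modulo $q^\ell$ to $\lambda(y,i)+q^\ell \in C_\ell$. Thus
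\begin{equation}\label{eq:no-new-residues}
\text{every element of $E$ is congruent modulo $q^\ell$ to an element of $C$}.
\end{equation}
Let $b \in \Sigma$. Since $b \notin C$, the sets $(K \cup E) \setminus \{b\}$ and $K \setminus \{b\}$ meet the same residue classes modulo $q^\ell$. Hence $b$ is still $\ell$-isolated in $K \cup E$.

\smallskip
\noindent\emph{Property (ii).} Let $x \in [4rQ,2rq^LQ]$, let $y$ be its residue modulo $q^\ell$, and write $m:=m(y)$. Set $x':=x-a$ if $y$ is critical and $x':=x$ otherwise. Each $I_j$ appears in exactly one of $W(y,1),\ldots,W(y,m)$, so
$$\sum_{i=1}^m W(y,i)=\sum_{i=1}^m \lambda(y,i)+I_1+\cdots+I_J.$$
By \eqref{eq:labels}, there are $w_i \in W(y,i)$ with $w_1+\cdots+w_m \equiv x' \pmod{Q}$. Since $a$ and the $w_i$'s are smaller than $Q$, we have $x'-\sum_i w_i>(3r-1)Q \geq mQ$. Hence the integer
$$z:=\frac{x'-\sum_i w_i}{Q}-m$$
lies in $[0,2rq^L] \subseteq rP \subseteq mP$. Write $z=p_1+\cdots+p_m$ with $p_i \in P$. Then
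$$x'=\sum_{i=1}^m \bigl(w_i+Q(1+p_i)\bigr) \in mE.$$
So $x \in a+rE$ if $y$ is critical, and $x \in (r+1)E$ otherwise.

\smallskip
\noindent\emph{Property (iii).} Suppose that $n$ is a sum of $2r-1$ elements of $(F \cup C_0 \cup \cdots \cup C_{M-1} \cup E) \setminus \{a\}$. Call a summand \emph{new} if it lies in $E$ and \emph{old} otherwise. The old summands lie in $K' \cap [0,5Q)$ by \eqref{eq:C}. Assign each new summand to one piece that contains it, and say that a piece is \emph{used} if some summand is assigned to it.

The high digits show that there are at least $r$ new summands. Indeed, each new summand lies in $Q \cdot P+[0,2Q)$. If there were at most $r-1$ of them, then, since $0 \in P$, we would have
$$\nu+NQ=n=Qp+w \quad \text{for some $p \in (r-1)P$ and $w \in [0,10rQ)$}.$$
This forces $N-p \in [0,10r]$, contrary to \Cref{lem:high}. So there are at most $r-1$ old summands, and their sum lies in $(r-1)K$.

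The middle digits show that all of the pieces of some bundle are used. Otherwise, there is some $j$ such that the piece $E(y,\varphi_j(y))$ is unused for every $y$. Then $I_j$ does not appear in the definition of any used piece. Modulo $q^{\ell_j}$, each new summand is therefore congruent to a label plus elements of some of $I_1,\ldots,I_{j-1}$, and hence to an element of $[0,q^{\ell_{j-1}})$. This makes $n$ a $j$-bad integer, which it is not.

Finally, the low digits give a contradiction. Let $y$ be a bundle all of whose pieces are used, and pick one summand assigned to each of its $m(y)$ pieces. The sum of these summands modulo $q^\ell$ is given by \eqref{eq:labels}. By \eqref{eq:no-new-residues}, the sum of the other summands is congruent modulo $q^\ell$ to some $t \in (2r-1-m(y))K'$. Recall that $n \equiv 0 \pmod{q^\ell}$.
\begin{itemize}
\item If $y$ is not critical, then $t \in (r-2)K'$ and $y \equiv -t$. This says that $y$ is critical after all.
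\item If $y$ is critical, then $y \equiv -s$ for some $s \in (r-2)K'$, and $t \in (r-1)K'$ satisfies $y-a+t \equiv 0$. Thus $a+s \equiv t \pmod{q^\ell}$, which contradicts \eqref{eq:isolated}. \qedhere
\end{itemize}
\end{proof}

\subsection{The low block}\label{sec:haight}

It remains to prove \Cref{lem:low}. Statements of this type go back to Haight~\cite{haight}, and the inductive product construction below follows Ruzsa~\cite{ruzsa}. Kravitz~\cite{kravitz2} has recently extended Ruzsa's construction to compare arbitrary sets of the form $sA-tA$. We claim no novelty here and include the argument for completeness.

\begin{proof}[Proof of \Cref{lem:low}]
A \emph{splitting} of a finite cyclic group $\Gamma$ is a tuple $f=(f_1,\ldots,f_r)$ of functions $\Gamma \to \Gamma$ with $f_1(x)+\cdots+f_r(x)=x$ for all $x$. A \emph{pattern} of length $m$ is a tuple $(c_1,\ldots,c_m)$ of vectors in $\Z^r$ whose positive entries have total sum at most $r-1$ and whose negative entries have total sum at least $-(r-1)$. Notice that a vector in a pattern cannot be a nonzero multiple of $(1,\ldots,1)$. Let $V_m(f) \subseteq \Gamma$ be the set of all elements
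$$\sum_{j=1}^m \langle c_j,f(x_j) \rangle,$$
where $(c_1,\ldots,c_m)$ is a pattern and $x_1,\ldots,x_m \in \Gamma$.

We claim that for all $m \geq 0$ and $\varepsilon>0$ there is a splitting $f$ of some $\Gamma$ with $|V_m(f)| \leq \varepsilon|\Gamma|$. For $m=0$ we have $V_0(f)=\{0\}$, so any splitting of a large cyclic group works. For $m \geq 1$, induction provides a splitting $f$ of some $\Gamma$ with $|V_{m-1}(f)| \leq \varepsilon|\Gamma|/2$. Let $\mathcal{T}$ be the finite set of tuples $\tau=(c_1,\ldots,c_m;x_1,\ldots,x_m)$ consisting of a pattern and \emph{distinct} elements of $\Gamma$. Choose distinct primes $p_\tau>\max\{2r,|\Gamma|\}$ with $\sum_{\tau} 1/p_\tau<\varepsilon/2$, and form the cyclic group
$$\Gamma':=\Gamma \times \prod_{\tau \in \mathcal{T}} \Z/p_\tau\Z.$$
For each $\tau \in \mathcal{T}$ and $x \in \Gamma$, choose a vector $\mu^{\tau,x} \in (\Z/p_\tau\Z)^r$ whose entries sum to $1$, in such a way that $\langle c_j,\mu^{\tau,x_j} \rangle=0$ for each $1 \leq j \leq m$. This is possible because the $x_j$'s are distinct and each $c_j$ is either zero or linearly independent from $(1,\ldots,1)$ modulo $p_\tau$. Define a splitting $f'$ of $\Gamma'$ by
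$$f'_i\bigl(x,(y_\tau)_\tau\bigr):=\bigl(f_i(x),(\mu^{\tau,x}_i y_\tau)_\tau\bigr).$$

Consider an element $v=\sum_j \langle c_j,f'(z_j) \rangle$ of $V_m(f')$, and let $x_j$ be the $\Gamma$-coordinate of $z_j$. If two of the $x_j$'s coincide, then adding the corresponding two vectors produces a pattern of length $m-1$, so the $\Gamma$-coordinate of $v$ lies in $V_{m-1}(f)$. Otherwise, $\tau:=(c_1,\ldots,c_m;x_1,\ldots,x_m)$ lies in $\mathcal{T}$, and the $\tau$-coordinate of $v$ vanishes. Hence $|V_m(f')|/|\Gamma'| \leq \varepsilon/2+\sum_\tau 1/p_\tau<\varepsilon$, which proves the claim.

Apply the claim with $m=2r-2$ and $\varepsilon=1/(2r)$ to get a splitting $f$ of some $\Z/q\Z$. The union $R_0$ of the images of $f_1,\ldots,f_r$ satisfies $rR_0=\Z/q\Z$ and $(r-1)R_0-(r-1)R_0 \subseteq V_{2r-2}(f)$. Translating $R_0$ preserves both properties, so we may assume that $0 \in R_0$. Let $R \subseteq [0,q)$ be the set of representatives of $R_0$. The set $(r-1)R-(r-1)R$ meets each residue class modulo $q$ at most $2r-2$ times, so its size is at most $(2r-2)\varepsilon q<q$.
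\end{proof}

\section{An alternative approach in groups}\label{sec:groups}

In this section we prove \Cref{thm:groups}. In a group we can represent the elements one at a time using ``generic'' summands, as in Nathanson's construction~\cite{nathanson} of unique representation bases for $\Z$.

\subsection{A preliminary lemma}

Call a vector in $\Z^m$ \emph{constant} if all of its entries are equal.

\begin{lemma}\label{lem:generic}
Let $G$ be an abelian group of infinite exponent, let $m \geq 2$, and let $z \in G$. For any finite set $Z \subseteq G$ and any finite set $\mathcal{C} \subseteq \Z^m$ of nonconstant vectors, there is some $t=(t_1,\ldots,t_m) \in G^m$ such that $t_1+\cdots+t_m=z$ and $\langle c,t \rangle \notin Z$ for all $c \in \mathcal{C}$.
\end{lemma}

\begin{proof}
The tuples with sum $z$ form a coset of the subgroup $H \leq G^m$ of tuples with sum $0$. Let $c \in \mathcal{C}$, and pick $i,j$ with $c_i \neq c_j$. The image of $H$ under $t \mapsto \langle c,t \rangle$ contains $(c_i-c_j) \cdot G$, which is infinite because $G$ has infinite exponent. So each of the finitely many forbidden equations excludes at most one coset of an infinite-index subgroup of $H$. By a lemma of B.~H.~Neumann~\cite{neumann}, a group is not a finite union of cosets of infinite-index subgroups.
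\end{proof}

\subsection{Proof of \Cref{thm:groups}}

The upper bound is due to Lambert, L\^e, and Plagne~\cite{LLP}, so we need only prove the lower bound. Suppose first that $G$ is countable. We maintain a nonempty finite set $A \subseteq G$ and a finite list of \emph{targets} $(a_i,n_i) \in A \times G$ such that:
\begin{enumerate}[(I)]
\item distinct multisets of $r-1$ elements of $A$ have distinct sums;
\item $n_i-n_j \notin (r-1)A-(r-1)A$ whenever $i \neq j$;
\item $n_i \notin (2r-1)(A \setminus \{a_i\})$ for every $i$.
\end{enumerate}
We start with a singleton and no targets, and we perform two kinds of steps. The first kind adds a target $(a,n)$ for a given $a \in A$. Conditions (II) and (III) exclude only finitely many choices of $n$, so this is always possible.

The second kind \emph{covers} a given $x \in G$. If $x \in n_i-(r-2)(A \setminus \{a_i\})$ for some $i$, then fix such an $i$ and set $m:=r$ and $z:=x-a_i$. Otherwise, set $m:=r+1$ and $z:=x$. Let $Z$ be the set of signed sums of at most $4r$ elements of $A \cup \{n_1,n_2,\ldots\}$, including the empty sum. Let $\mathcal{C}$ be the set of nonconstant vectors in $[-2r,2r]^m$. Take $t_1,\ldots,t_m$ as in \Cref{lem:generic}, and add them to $A$. These elements are distinct and new, and $x$ is now a sum of $r+1=h$ elements of $A$.

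Let us check that the three conditions persist. Any violation can be written as $\langle c,t \rangle \in Z$ with $c \in [-2r,2r]^m$, so $c$ must be constant. In (I) and (II), each side involves at most $r-1<m$ of the new elements, so $c=0$. The new elements then cancel, and replacing them by a fixed old element gives a violation for the old set.

In (III) we have $2r-1<2m$, so $c$ is either $0$ or $(1,\ldots,1)$. The former again gives a violation for the old set. The latter gives
$$z+u=n_j \quad \text{for some $j$ and some $u \in (2r-1-m)(A \setminus \{a_j\})$},$$
where $A$ denotes the old set. If $m=r+1$, then $x \in n_j-(r-2)(A \setminus \{a_j\})$, contrary to the choice of $m$. If $m=r$, then $x=n_i-s$ with $s \in (r-2)(A \setminus \{a_i\})$, and hence $n_i-n_j=(a_i+s)-u$. Condition (II) forces $i=j$. But then $a_i+s=u \in (r-1)(A \setminus \{a_i\})$, contrary to (I).

Interleave the steps so that every $x \in G$ is covered and every element ever added to $A$ receives infinitely many targets. The limiting set $A$ satisfies $hA=G$. It also satisfies (III), since a violation would involve only finitely many elements. The $n_i$'s are distinct by (II), so $(2r-1)(A \setminus \{a\})$ misses infinitely many elements of $G$ for every $a \in A$. Each lower-order sumset has a translate inside this one. Hence $\ord(A \setminus \{a\}) \geq 2h-2$, which completes the countable case.

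Now let $G$ be any abelian group of infinite exponent. Choose a countable subgroup of infinite exponent, embed it in a countable divisible group, and extend this embedding to a homomorphism $\pi$ on $G$. The image $\pi(G)$ is countable and has infinite exponent, so we can construct $A \subseteq \pi(G)$ as above. Let $\Sigma \subseteq A$ be the infinite set of elements that played the role of $t_1$ in some covering step. Let $\widetilde{A} \subseteq G$ consist of $\pi^{-1}(A \setminus \Sigma)$ together with a single preimage of each element of $\Sigma$.

Every element of $\pi(G)$ is a sum of $h$ elements of $A$, one of which (namely $t_2$) lies outside $\Sigma$. Hence $h\widetilde{A}=G$. If $\tilde{a}$ is the chosen preimage of $a \in \Sigma$, then $\pi(\widetilde{A} \setminus \{\tilde{a}\})=A \setminus \{a\}$, so $\ord(\widetilde{A} \setminus \{\tilde{a}\}) \geq 2h-2$. This completes the proof. \qed

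\subsection{Comparison with \Cref{thm:main}}

The two constructions follow the same rule: use $r+1$ fresh summands whenever this is safe, and otherwise use $a$ together with $r$ fresh summands. They differ in how they prevent accidental relations among the summands.

In a group, the summands representing $x$ can be enormous compared with everything chosen so far, and genericity does all of the work. In $\N_0$, the summands representing $x$ are at most $x$. A basis of order $h$ must then have $\gg x^{1/h}$ elements up to $x$, and the sums of $2h-3$ of these elements far outnumber their possible values. The product structure in \Cref{prop:stage} is a substitute for genericity in this dense regime. Each bundle represents a whole residue class in a long interval, and its pieces can contribute to $n$ only when all of them are used.

The number $2r-1$ enters both arguments in the same way: it is the largest number of summands that cannot accommodate two complete bundles. It could be interesting to decide whether this limitation can be overcome, and to determine $S_G(h)$ for groups of finite exponent.

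\end{document}
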